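\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newtheorem*{note*}{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\op}{\oplus}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\hr}{\hat\rho}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Skew-symmetric torsion and holonomy $SU(3)$]{Skew-symmetric torsion and holonomy $SU(3)$\\ on closed six-manifolds}
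\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C15, 53C29; Secondary 53C27, 57R65, 81T30}

\begin{abstract}
A closed simply connected 6-manifold carries a metric connection with totally skew-symmetric torsion and holonomy $SU(3)$ if and only if it is spin. The connection we construct is the characteristic connection of an almost hermitian structure with coclosed torsion form and parallel, non-zero Nijenhuis tensor. Every finitely presented group is the fundamental group of a closed manifold with such a structure. The proof combines surgery on nearly K\"ahler manifolds with the solution of a scalar equation of Monge--Amp\`ere type.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent
Motivated by type II string theory, Th.~Friedrich and S.~Ivanov \cite{FI} began a systematic search for metric connections with totally skew-symmetric torsion that have a parallel spinor. In dimension eight every $Spin(7)$-structure provides one \cite{Iv}. In dimension seven every closed spin manifold carries one, by \cite{FI} and the h-principle for coclosed $G_2$-structures of D.~Crowley and J.~Nordstr\"om \cite{CN}. In dimension six such a connection is the characteristic connection of an almost hermitian structure, and its holonomy lies in $SU(3)$.

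The six-dimensional structures with parallel torsion were studied by B.~Alexandrov, Th.~Friedrich and N.~Schoemann \cite{AFS}, and their torsion forms were classified by N.~Schoemann \cite{Sch}. Among them, only the K\"ahler and nearly K\"ahler structures can have holonomy equal to $SU(3)$. Further closed examples with a parallel spinor come from complex geometry, such as torus bundles \cite{GGP} and conifold transitions \cite{FLY}, and from group actions \cite{CSw,MS,FH}. To our knowledge there has been no existence theorem under purely topological hypotheses.

Here we keep one consequence of parallel torsion, that the Nijenhuis tensor is parallel, and solve the existence problem for simply connected manifolds. The results are these.

\begin{enumerate}
\item[(i)] Every closed simply connected spin 6-manifold carries an almost hermitian structure of type $W_1\op W_3$ whose characteristic connection has holonomy $SU(3)$, coclosed torsion form, and parallel non-zero Nijenhuis tensor. The spin condition is necessary.
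\item[(ii)] Consequently, each of these manifolds carries a solution of the equations
\[
\nabla\Psi=0,\qquad \delta T=0,\qquad T\cdot\Psi=\mu\Psi
\]
of \cite{AFNP}, with $\Psi\neq0$ and $\mu$ a non-zero constant.
\item[(iii)] Every finitely presented group is the fundamental group of a closed 6-manifold with a structure as in (i) and (ii).
\end{enumerate}

\noindent
The proof has two steps. First we relax the equations to an inequality, the strict mean-convexity of closed 3-forms introduced by S.~Donaldson \cite{Do}. We show that it survives surgery in codimension at least four, and that such surgeries lead from nearly K\"ahler manifolds to every closed simply connected spin 6-manifold. Then we show that every solution of the inequality is a uniform limit of solutions of the equations. Section~2 collects the local formulas, Section~3 contains the proof, and Section~4 the geometric consequences.

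\begin{note*}
The neck used for the surgery follows the pattern of M.~Gromov and H.~B.~Lawson \cite{GL} and of J.-P.~Sha's $p$-convex handles \cite{Sha}. Convexity along calibrated planes is a notion of F.~R.~Harvey and H.~B.~Lawson \cite{HL}. The oscillations in the second step are modelled on those of J.~Nash \cite{Na}. For left-invariant forms the second step reduces to a rescaling, as observed by A.~Fino and F.~Salvatore \cite[Proposition 3.4]{FS}.
\end{note*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elements of $SU(3)$-geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definitions}
We refer to \cite[Section 2]{Do} for the following facts. Let $M$ be an oriented 6-manifold. A 3-form $\rho$ is \emph{definite} if at each point it equals $\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$ in suitable oriented linear coordinates. It determines an almost complex structure $J$ and a 3-form $\hr$ such that $\rho+i\hr$ has type $(3,0)$. An \emph{$SU(3)$-structure} is a pair $(\omega,\rho)$, where $\omega$ is a positive $(1,1)$-form with $\frac16\omega^3=\frac14\rho\wedge\hr$. Its metric is denoted by $g$.

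A real $(2,2)$-form $\sigma$ is \emph{positive} if it is positive on every complex 2-plane. The positive forms make up an open convex cone. Each of them can be written uniquely as
\begin{equation}\label{eq_root}
\sigma=c\,\omega^2,\qquad c>0,\quad(\omega,\rho)\text{ an $SU(3)$-structure},
\end{equation}
and $c=c(\rho,\sigma)$ and $\omega$ depend analytically on $(\rho,\sigma)$. We extend $c$ to all 4-forms with positive $(2,2)$-part by applying it to that part.

If $\rho$ is closed, then $d\hr$ has type $(2,2)$. We call $\rho$ \emph{mean-convex} if it is closed and definite and $d\hr$ is positive. (This is ``strictly mean-convex'' in \cite{Do}.) A mean-convex form thus determines an $SU(3)$-structure and a positive function $c=c(\rho)$ with
\begin{equation}\label{eq_double}
d\rho=0,\qquad d\hr=c\,\omega^2 .
\end{equation}
If $c$ is a positive constant, we call $(\omega,\rho)$ a \emph{double structure}. These are the double half-flat structures of the literature, cf.\ \cite{CSw,FS}.

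The nearly K\"ahler structures on $S^6$, $S^3\x S^3$ and $\CP^3$ are double, and for them $\rho$ is exact. Reversing the orientation changes the signs of $J$ and $\hr$ and preserves positivity of $(2,2)$-forms. Hence, if $\rho$ is mean-convex, then $-\rho$ is mean-convex for the opposite orientation.

\subsection{The characteristic connection}
An almost hermitian structure has a hermitian connection $\nabla^c=\nabla^g+\frac12T$ with totally skew-symmetric torsion precisely when its Nijenhuis tensor $N$ is a 3-form \cite{FI}. We use the notation of \cite[Section 2]{Sch}. The torsion form splits as $T=T_2+T_{12}+T_6$ according to $\Lambda^3=\Lambda^3_2\op\Lambda^3_{12}\op\Lambda^3_6$, the summands corresponding to the Gray--Hervella classes $W_1$, $W_3$, $W_4$. The tensor $N$ is a fixed non-zero multiple of $T_2$, and
\begin{equation}\label{eq_domega}
d\omega=3*T_2-*T_{12}+*T_6 .
\end{equation}
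The next proposition is known. We include the short proof.

\begin{prop}\label{prop_char}
A double structure is of type $W_1\op W_3$. Its characteristic connection preserves $\rho$, and
\begin{equation}\label{eq_T}
*T_2=-\tfrac c2\,\rho,\qquad *T=-2c\,\rho-d\omega .
\end{equation}
In particular $\Hol(\nabla^c)\subset SU(3)$, $\delta T=0$, $N\neq0$ and $\nabla^cN=0$.
\end{prop}

\begin{proof}
Let $\Theta=\rho+i\hr$. The $(2,2)$-part of $d\Theta$ is a multiple of $\omega^2$, so $N$ is a 3-form \cite[Proposition 3.11]{SS}. Since $c$ is constant, $d\omega^2=0$, and therefore $T_6=0$. Differentiating $\omega\wedge\rho=\omega\wedge\hr=0$ gives $d\omega\wedge\rho=0$ and $d\omega\wedge\hr=-c\,\omega^3$. So the $\Lambda^3_2$-component of $d\omega$ is $-\frac32c\rho$, and \eqref{eq_T} follows from \eqref{eq_domega}.

We have $\nabla^c\Theta=ia\ox\Theta$ for a real 1-form $a$, and then
\[
d\Theta=ia\wedge\Theta+\sum_i(e_i\hook\Theta)\wedge(e_i\hook T).
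\]
The $(3,1)$-part of the sum is an $SU(3)$-equivariant linear function of $T$ with values in an irreducible module of real dimension six. It vanishes because $T_6=0$. Since $d\Theta$ has type $(2,2)$, we get $a=0$.
\end{proof}

\subsection{Variations}
For a real covector $\xi$, define $\xi^c$ by requiring that $\xi+i\xi^c$ has type $(1,0)$. The derivative $I_\rho$ of the map $\rho\mapsto\hr$ acts as $-i$ on $\Lambda^{2,1}$ and as $i$ on $\Lambda^{1,2}$ \cite[Section 2.1]{Do}. Thus
\begin{equation}\label{eq_I}
I_\rho(\xi\wedge\gamma)=\xi^c\wedge\gamma\qquad\text{for every real $(1,1)$-form }\gamma .
\end{equation}
The map $\rho\mapsto\hr$ is $GL^+(6,\R)$-equivariant. Hence, for any torsion-free connection $\nabla$,
\begin{equation}\label{eq_dhat}
d\hr=\sum_ie^i\wedge I_\rho(\nabla_{e_i}\rho).
\end{equation}

Now let $\sigma=c\,\omega^2$ be as in \eqref{eq_root}, and let $\xi$ be a unit covector. Write $\omega=\xi\wedge\xi^c+\omega_H$, where $H=\ker\xi\cap\ker\xi^c$. Let $E(\sigma,\xi)$ be the 3-dimensional space of real primitive $(1,1)$-forms on $H$, extended by zero on $H^\perp$. We scale the norm on this space so that its unit vectors $e$ have the length of $\omega_H$. In a suitable unitary frame, $\omega_H=e_{12}+e_{34}$ and $e=e_{12}-e_{34}$.

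\begin{lem}\label{lem_twist}
\emph{(i)} Let $e\in E(\sigma,\xi)$ be a unit vector, $|s|<1$, and $A=(1-s^2)^{1/3}$. Then $\sigma'=\sigma+2cs\,\xi\wedge\xi^c\wedge e$ is positive, and its decomposition \eqref{eq_root} is given by
\[
c'=Ac,\qquad\omega'=A\,\xi\wedge\xi^c+A^{-2}(\omega_H+se).
\]
\emph{(ii)} The derivative of $3\log c(\rho,\cdot)$ at $\sigma$ in the direction $c\,\xi\wedge\xi^c\wedge\omega$ equals $1$.
\end{lem}

\begin{proof}
Since $(\omega_H+se)^2=A^3\omega_H^2$, we have $\omega'^3=\omega^3$ and $c'\omega'^2=\sigma'$. For (ii), note that $c^3$ is proportional to the product of the three eigenvalues of a positive $(2,2)$-form. Adding $\eps c\,\xi\wedge\xi^c\wedge\omega$ multiplies two of them by $1+\eps/2$ and fixes the third.
\end{proof}

\subsection{Hypersurfaces}
Let $\varphi$ be a $G_2$-structure on a 7-manifold, $\psi=*\varphi$, and $\nabla$ the Levi-Civita connection. A hypersurface $Y$ with unit normal $n$ inherits an $SU(3)$-structure through
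\begin{equation}\label{eq_G2}
\varphi=\rho-n^\flat\wedge\omega,\qquad\psi=\tfrac12\omega^2+n^\flat\wedge\hr .
\end{equation}
If $\varphi$ is closed, so is $\rho$. By Wirtinger's inequality, the complex 2-planes of $Y$ are the oriented 4-planes $P\perp n$ with $\psi(P)=1$. Here a 4-form is evaluated on an oriented orthonormal basis $e_1,\dots,e_4$ of $P$. For any unit vector $n$ and any oriented 4-plane $P$ put
\[
R(n,P)=\sum_{i=1}^4(\nabla_{e_i}\psi)(e_1,\dots,e_{i-1},n,e_{i+1},\dots,e_4).
\]
This is a continuous function of $(n,P)$, and it does not involve $Y$.

\begin{lem}\label{lem_hyp}
For every complex 2-plane $P$ of $Y$,
\[
d\hr(P)=\tr_P\nabla n+R(n,P).
\]
\end{lem}

\begin{proof}
Differentiating $\hr=n\hook\psi$ gives
\[
d\hr(P)=R(n,P)+\sum_i\psi(e_1,\dots,\nabla_{e_i}n,\dots,e_4).
\]
The vectors $\nabla_{e_i}n$ are tangent to $Y$, where $\psi=\frac12\omega^2$. As $P$ is complex, only their components in $P$ contribute.
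\end{proof}

\noindent
For torsion-free $\varphi$ this is \cite[Proposition 1]{Do}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Main existence theorem}

\begin{thm}[Main existence theorem]\label{thm_main}
For a closed, oriented, simply connected 6-manifold $M$ the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is spin.
\item[(ii)] $M$ carries a Riemannian metric and a metric connection with totally skew-symmetric torsion and holonomy $SU(3)$.
\item[(iii)] $M$ carries an almost hermitian structure with a characteristic connection such that $N\neq0$ and $\nabla^cN=0$.
\item[(iv)] $M$ carries a double structure.
\end{enumerate}
If these hold, then for every class $a\in H^3(M,\R)$ and every sufficiently small $c>0$ there is a real analytic double structure with constant $c$, with $[\rho]=a$, and with $\Hol(\nabla^c)=SU(3)$.
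\end{thm}

\begin{proof}
Each of (ii), (iii), (iv) reduces the structure group to $SU(3)$ and so implies (i). In case (iii) the reason is that $N$ is a nowhere vanishing form of type $(3,0)+(0,3)$. Assume (i). Theorem \ref{thm_mc} below gives a mean-convex form in the class $a$, and Theorem \ref{thm_normal} turns it into a double structure with the stated properties. By Proposition \ref{prop_char}, this structure also satisfies (ii) and (iii).
\end{proof}

\subsection{Mean-convex forms I: Surgery}
A definite form reduces the structure group to $SL(3,\C)$ and therefore determines a spin structure.

\begin{thm}\label{thm_surgery}
Let $\rho$ be a mean-convex form on a closed, possibly disconnected manifold $M$. Let $M'$ be obtained by surgery on a framed sphere $S=S^k\subset M$ with $k\le2$. Assume that the orientation and the spin structure extend over the trace of the surgery. Then $M'$ carries a mean-convex form that equals $\rho$ outside an arbitrarily small neighbourhood of $S$.
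\end{thm}

\noindent
The assumption holds for oriented surgeries if $k=0$, for one of the two framings if $k=1$, and always if $k=2$.

\begin{proof}
We realize $M'$ as a hypersurface in a manifold with a closed $G_2$-structure.

\emph{Step 1: the ambient structure.} Let $\iota:S^k\x\R^{6-k}\to M$ be the framing, and let $D=\{x\in\R^{k+1}:|x|<3\}$. Form a 7-manifold $W$ by gluing $D\x\R^{6-k}$ to $M\x(-1,1)$ along the map
\[
(x,z)\mapsto\bigl(\iota(x/|x|,z),\,2-|x|\bigr),\qquad 1<|x|<3 .
\]
Let $t$ be the coordinate on $(-1,1)$. We identify $M$ with $\{t=0\}$ and $D$ with $D\x\{0\}$. The disc $D_0=\{|x|\le2\}\subset D$ is the core of the handle, and $\partial D_0=S$.

Near $M$, the form $\rho-d(t\omega)$ is a closed $G_2$-structure. Along $M$ its metric is $dt^2+g$, and it induces $(\omega,\rho)$ for the normal $\partial_t$. It is given by a metric and a unit section of the real spinor bundle, which has rank eight. The metric and the spin structure extend over $W$. So does the spinor, because $\dim D_0\le3$. We obtain a $G_2$-structure $\varphi_1$ on $W$ that equals $\rho-d(t\omega)$ near $M$.

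Let $K$ be the homotopy operator of the radial contraction of $D\x\R^{6-k}$ onto $D$. The 4-form $d\varphi_1$ pulls back to zero on $D$, so $dK\,d\varphi_1=d\varphi_1$. The form $K\,d\varphi_1$ vanishes at the points of $D$, and also for $|x|$ near $2$. Hence $\varphi=\varphi_1-K\,d\varphi_1$ is a closed $G_2$-structure on a neighbourhood of $M\cup D_0$, unchanged near $M$. We use its metric from now on.

\emph{Step 2: the estimate.} Let $r$ be the distance from $D$. Near $D_0$,
\[
\Hess r=r^{-1}\Pi+O(1),
\]
where $\Pi$ is an orthogonal projection of rank $5-k\ge3$. It projects onto the parallel translates, along normal geodesics, of the normal directions of $D$ that are orthogonal to $\nabla r$. If $P$ is a 4-plane orthogonal to a unit vector $n$, then $P^\perp$ is 3-dimensional and contains $n$. Therefore
\begin{equation}\label{eq_trace}
\tr_P\Pi\ \ge\ 3-\tr_{P^\perp}\Pi\ \ge\ 1-|\Pi n|^2 .
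\end{equation}
By Lemma \ref{lem_hyp}, all sufficiently thin tubes $\{r=\mathrm{const}\}$ around $D_0$ are mean-convex for the normal $\nabla r$. It remains to join such a tube to $M$.

Consider a curve in the $(r,t)$-plane with unit tangent $(-\cos\theta,\sin\theta)$, where $\theta$ increases from $0$ to $\pi/2$. Let $\kappa=\dot\theta\ge0$ be its curvature, and put $y=\sin\theta$. Let $G(r,t)$ be the signed Euclidean distance from the curve, regarded as a function on $W$ near $S$. Along $Y=\{G=0\}$,
\begin{gather*}
\nabla G=\cos\theta\,\nabla t+y\,\nabla r,\\
\Hess G=\cos\theta\Hess t+y\Hess r-\kappa\,(\cos\theta\,dr-y\,dt)^2 .
\end{gather*}
Along $S$ the vector $\nabla t$ has length one and is tangent to $D$. So, on approaching $S$, we have $|\nabla t|\to1$, $\langle\nabla t,\nabla r\rangle\to0$ and $\Pi\nabla t\to0$. In particular $q=|\nabla G|\to1$. Put $n=\nabla G/q$. If $r_0$ is small, then Lemma \ref{lem_hyp} and \eqref{eq_trace} give, in the region $r,|t|\le r_0$,
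\begin{equation}\label{eq_neck}
q\,d\hr_Y(P)\ \ge\ B+\frac{y}{2r}-2\kappa,\qquad B=\cos\theta\,\tr_P\Hess t+qR(n,P).
\end{equation}

The quantity $B$ depends continuously on the point, on $\theta$, and on $(n,P)$. The conditions $P\perp n$ and $\psi(P)=1$ are closed. At points of $S$ with $\theta=0$, we have $B=d\hr(P)>0$ for the given form on $M$. By compactness, after decreasing $r_0$, there are positive constants $C$, $B_0$, $y_0$, independent of the curve, such that
\[
B\ge-C\quad\text{everywhere},\qquad B\ge B_0\quad\text{where }y\le y_0 .
\]

\emph{Step 3: the curve.} Choose a non-increasing smooth function $\chi$ that equals $1$ for $r\le r_0/3$ and $0$ for $r\ge2r_0/3$. For small $\eps>0$, start on the axis $t=0$ and prescribe
\[
y(r)=\eps\,\chi(r)\,r^{-1/8},\qquad \eps^8\le r\le r_0 .
\]
The height $\int y(1-y^2)^{-1/2}dr$ of this curve tends to zero with $\eps$, so \eqref{eq_neck} applies. We have $\kappa=-y'(r)$, and hence
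\[
\frac{y}{2r}-2\kappa=\frac{y}{4r}-O(\eps).
\]
Where $y\le y_0$, the right-hand side of \eqref{eq_neck} is at least $B_0-O(\eps)$. Where $y\ge y_0$, we have $r\le(\eps/y_0)^8$, and $y/4r$ is as large as we please. So the right-hand side is positive everywhere if $\eps$ is small.

At $r=\eps^8$ the curve becomes vertical, and $\kappa=y/8r$ near that point. Modify it on a very short final arc, letting $\kappa$ fall smoothly to zero as $\theta$ reaches $\pi/2$ and keeping $\kappa\le y/7r$. On this arc $y/2r-2\kappa\ge y/5r>C$. Continue $Y$ by the tube around $D_0$ on one side and by $M$ on the other. The result is a smooth mean-convex hypersurface. It bounds the union of $\{t\le0\}$ and a thin handle with core $D_0$, so it is diffeomorphic to $M'$.
\end{proof}

\subsection{Mean-convex forms II: Simply connected manifolds}
Simply connected spin 6-manifolds are usually constructed by surgery on 3-spheres, which Theorem \ref{thm_surgery} does not allow. We show that one can start from copies of $\CP^3$ instead. We use two theorems of C.~T.~C.~Wall \cite[Theorems 1 and 5]{Wa}. Homology is taken with integer coefficients.

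\begin{enumerate}
\item[(W1)] A closed simply connected 6-manifold is the connected sum of a manifold with finite $H_3$ and of copies of $S^3\x S^3$.
\item[(W2)] A closed, oriented, simply connected spin 6-manifold with torsion-free homology is determined up to oriented diffeomorphism by $b_3$, the group $L=H^2$, the trilinear form $m(x,y,z)=\langle xyz,[M]\rangle$, and the linear form $p(x)=\langle p_1x,[M]\rangle$. These satisfy
\begin{equation}\label{eq_wall}
m(x,x,y)\equiv m(x,y,y)\bmod 2,\qquad p(x)\equiv4m(x,x,x)\bmod 24 .
\end{equation}
\end{enumerate}

\begin{lem}\label{lem_cubes}
Let $L$ be a finitely generated free abelian group. Let $m$ be an integral symmetric trilinear form and $p$ an integral linear form on $L$ that satisfy \eqref{eq_wall}. Then there are $\ell_1,\dots,\ell_n\in L^*$ that generate $L^*$ and satisfy
\[
m=\sum_i\ell_i\ox\ell_i\ox\ell_i,\qquad p=4\sum_i\ell_i .
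\]
\end{lem}

\begin{proof}
Write $[\ell]=(\ell^{\ox3},4\ell)$. This pair satisfies \eqref{eq_wall}, and $[-\ell]=-[\ell]$. So it suffices to reduce $(m,p)$ to zero by adding integer multiples of such pairs.

Let $x_i$ be a basis of $L^*$, and let $m_{ijk}$ be the coefficients of $m$. Multiples of $[x_i+x_j+x_k]$ remove the coefficients with three distinct indices. The pairs $[x_i+x_j]$ and $[x_i-x_j]$ change $(m_{iij},m_{ijj})$ by $(1,1)$ and $(-1,1)$. By the first congruence they remove these coefficients too. Multiples of $[x_i]$ then remove $m_{iii}$. Now $m=0$, so $p=24\ell$ for some $\ell$, and $(0,24\ell)=8[\ell]-[2\ell]$. Finally, append all $\pm x_i$ to the list to ensure that it generates $L^*$.
\end{proof}

\begin{prop}\label{prop_top}
Let $M$ be a closed simply connected spin 6-manifold with finite $H_3(M)$. Then $M$ is obtained from a connected sum of copies of $\CP^3$ by surgeries on 2-spheres.
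\end{prop}

\begin{proof}
We first reduce to the case $H_3(M)=0$. As $M$ is simply connected, the map $\pi_3(M)\to H_3(M)$ is onto. The intersection form on $H_3(M)$ vanishes. By the Whitney trick, we can therefore represent generators by disjoint embedded 3-spheres. Their normal bundles are trivial, since $\pi_2(SO(3))=0$.

Let $M'$ be the result of surgery on these spheres, and let $X$ be the trace. Then $X$ is simply connected and spin, and $H_3(X)=0$. Seen from $M'$, the trace consists of 3-handles. Hence $M'$ is simply connected and spin, and $H_3(M')$ injects into $H_3(X)=0$. The dual surgeries, which are on 2-spheres, lead from $M'$ back to $M$.

So assume $H_3(M)=0$. By Poincar\'e duality the homology of $M$ is torsion-free. Choose $\ell_1,\dots,\ell_n$ for its invariants $(L,m,p)$ by Lemma \ref{lem_cubes}. We may assume $n\ge1$, since $\ell_i=0$ is allowed. Let $Z$ be the connected sum of $n$ copies of $\CP^3$. Its standard classes $h_i\in H^2(Z)$ satisfy $h_i^3=1$, $p_1h_i=4$, and $h_ih_j=0$ for $i\ne j$.

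Map $H_2(Z)=\Z^n$ onto $L^*$ by sending the $i$-th generator to $\ell_i$. Represent a basis of the kernel, which has rank $d$ say, by disjoint embedded 2-spheres. Their normal bundles are trivial because $Z$ is spin. Let $Z'$ be the result of surgery on them, and let $X$ now denote this trace. It is simply connected and spin, and $H_2(X)=L^*$. Seen from $Z'$, it consists of 4-handles. Hence $Z'$ is simply connected and spin, and $H_2(Z')=L^*$. In particular the homology of $Z'$ is torsion-free.

Each surgery lowers the Euler characteristic by two. So $\chi(Z')=2+2(n-d)=2+2b_2(Z')$, and $b_3(Z')=0$. A class $x\in L=H^2(X)=H^2(Z')$ restricts to $\sum\ell_i(x)h_i$ on $Z$. By cobordism invariance, the trilinear and linear forms of $Z'$ are $\sum\ell_i^{\ox3}=m$ and $4\sum\ell_i=p$. Now (W2) shows that $Z'$ is diffeomorphic to $M$.
\end{proof}

\begin{thm}\label{thm_mc}
On a closed, oriented, simply connected spin 6-manifold $M$, every class in $H^3(M,\R)$ contains a mean-convex form.
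\end{thm}

\begin{proof}
By (W1), $M$ is the connected sum of a manifold $M_0$ with finite $H_3$ and of copies of $S^3\x S^3$. Start with the nearly K\"ahler form on each copy of $\CP^3$. Proposition \ref{prop_top} and Theorem \ref{thm_surgery} give a mean-convex form on $M_0$. Taking connected sums with the nearly K\"ahler $S^3\x S^3$, we get a mean-convex form $\rho$ on $M$.

The space $H_3(M,\R)$ is spanned by spheres in the summands $S^3\x S^3$ that avoid the necks. The periods of $\rho$ on these spheres vanish, so $\rho$ is exact. Mean-convexity is a $C^1$-open condition on closed forms and is invariant under positive scaling. Hence, for any closed 3-form $\alpha$, the form $R\rho+\alpha$ is mean-convex when $R$ is large.
\end{proof}

\subsection{Double structures I: Approximate solutions}
The rest of this section proves the following theorem, in which the fundamental group is arbitrary.

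\begin{thm}\label{thm_normal}
Let $\rho_0$ be a mean-convex form on a closed connected manifold $M$, and let $c_*$ be a constant with $0<c_*<\min c(\rho_0)$. Then $\rho_0$ is a $C^0$-limit of forms $\rho$ in its cohomology class that define real analytic double structures with constant $c_*$ and $\Hol(\nabla^c)=SU(3)$.
\end{thm}

Put $F(\rho,\sigma)=3\log\bigl(c(\rho,\sigma)/c_*\bigr)$ and $F(\rho)=F(\rho,d\hr)$. We have to solve the scalar equation
\[
F(\rho_0+d\beta)=0
\]
for a 2-form $\beta$. Write $\sigma_0=d\hr_0=c_0\omega_0^2$ and $F_0=F(\rho_0)$, so that $F_0>0$. Let $g_0$ be the metric of $(\omega_0,\rho_0)$, and let $\nabla$ be its Levi-Civita connection. By \eqref{eq_dhat}, $F(\rho_0+d\beta)$ is a smooth function of $(x,\nabla\beta,\nabla^2\beta)$, defined on an open set.

Take a fine triangulation of $M$. For $j=1,\dots,7$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $(j-1)$-simplices. The sets $U_j$ cover $M$, and each is a disjoint union of contractible subsets of charts. Choose smooth functions $\chi_j\ge0$ with compact support in $U_j$ and $\sum\chi_j^2=1$. None of them vanishes identically. Choose smooth functions $f_j$ on $M$ with $df_j\ne0$ on the support of $\chi_j$, by extending a coordinate function from a neighbourhood of that support.

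Let $I$ be a compact interval with $\max I<\min F_0$. We consider tensor fields that depend on $b\in I$ and on a large parameter $\lambda$. The symbol $\bO(\lambda^{-m})$ denotes a family of the form
\[
\lambda^{-m}\,A\bigl(x,\,b,\,\lambda^{-1},\,\lambda f_1(x),\,\lambda^2f_2(x),\dots,\lambda^7f_7(x)\bigr),
\]
where $A$ is a smooth tensor-valued function on $M\x I\x[0,\lambda_0^{-1}]\x(\R/2\pi\Z)^7$ for some $\lambda_0$. These classes are preserved by $\partial_b$. We write $\theta_j$ for the angular variables, and substitute $\theta_j=\lambda^jf_j(x)$ without change of notation.

\begin{lem}\label{lem_corr}
There are 2-forms $\beta_\lambda(b)$ with
\[
\beta_\lambda=\bO(\lambda^{-2}),\qquad\nabla\beta_\lambda=\bO(\lambda^{-1}),\qquad\nabla^2\beta_\lambda=\bO(1),
\]
such that $\rho_\lambda=\rho_0+d\beta_\lambda(b)$ is mean-convex for large $\lambda$ and
\[
F(\rho_\lambda)=b+\bO(\lambda^{-1}).
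\]
\end{lem}

\begin{proof}
Define $s_j(x,b)\in[0,1)$ by
\begin{equation}\label{eq_s}
\log(1-s_j^2)=-\chi_j^2\,(F_0-b).
\end{equation}
Then $s_j$ is the product of $\chi_j$ and a smooth positive function. So it is smooth, and $s_j^2\le F_0-b$.

We define positive $(2,2)$-forms $\sigma_j(x,b,\theta_1,\dots,\theta_j)$ inductively. All types refer to $\rho_0$. Given $\sigma_{j-1}$, put $c_{j-1}=c(\rho_0,\sigma_{j-1})$ and use the metric of $(\rho_0,\sigma_{j-1})$. The spaces $E(\sigma_{j-1},df_j/|df_j|)$ form a bundle of rank three over the set of $(x,b,\theta_1,\dots,\theta_{j-1})$ with $x$ near the support of $\chi_j$. By convexity, $\sigma_{j-1}$ is homotopic to $\sigma_0$ through positive forms. So this bundle is pulled back from a bundle over $U_j$ and is trivial. Choose smooth orthonormal sections $e'$, $e''$ and put
\begin{gather*}
\gamma_j=\frac{2c_{j-1}s_j}{|df_j|^2}\,(\cos\theta_j\,e'+\sin\theta_j\,e''),\qquad
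\sigma_j=\sigma_{j-1}+df_j\wedge(df_j)^c\wedge\gamma_j ,
\end{gather*}
with $\gamma_j=0$ outside the support of $\chi_j$. By Lemma \ref{lem_twist}(i), $\sigma_j$ is positive, and
\[
F(\rho_0,\sigma_j)=F(\rho_0,\sigma_{j-1})+\log(1-s_j^2).
\]
Summing and using \eqref{eq_s}, we find $F(\rho_0,\sigma_7)=b$ for all values of the angles.

Now let $\beta_\lambda=-\sum_j\lambda^{-2j}\gamma_j$. The form $\gamma_j$ involves only $\theta_1,\dots,\theta_j$, and $\partial_{\theta_j}^2\gamma_j=-\gamma_j$. Hence $\nabla\beta_\lambda=\bO(\lambda^{-1})$ and
\[
\nabla^2\beta_\lambda=\sum_jdf_j\ox df_j\ox\gamma_j+\bO(\lambda^{-1}).
\]
By \eqref{eq_I} and \eqref{eq_dhat},
\begin{equation}\label{eq_sigma7}
\rho_\lambda=\rho_0+\bO(\lambda^{-1}),\qquad d\hr_\lambda=\sigma_7+\bO(\lambda^{-1}).
\end{equation}
The values of $\sigma_7$ form a compact set of positive forms, and the lemma follows.
\end{proof}

\subsection{Double structures II: The exact solution}\label{sec_exact}
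We remove the error $\bO(\lambda^{-1})$ by solving an elliptic equation for one function. Its coefficients oscillate with frequency $\Lambda=\lambda^7$, so the loss in the Schauder estimate must be kept small. For this purpose we first make the amplitude of the oscillation small.

We need the following form of the Calder\'on--Zygmund estimate, cf.\ the proof of \cite[Theorem 9.11]{GT}. Fix $p=100$. There is an absolute constant $\tau>0$ with this property. If an operator $P=a^{ij}\partial_i\partial_j+a^i\partial_i+a$ on a ball $B\subset\R^6$ satisfies $|a^{ij}-\delta^{ij}|\le\tau$, then
\begin{equation}\label{eq_CZ}
\|w\|_{W^{2,p}(\frac12B)}\le C\bigl(\|Pw\|_{L^p(B)}+\|w\|_{L^p(B)}\bigr),
\end{equation}
where $C$ depends only on $B$ and on bounds for $|a^i|$ and $|a|$.

Let $\delta>0$ be small. Apply Lemma \ref{lem_corr} once with $b=\delta/2$, and replace $\rho_0$ by $\rho_\lambda$ for one large $\lambda$. This changes $\rho_0$ by an exact form that is arbitrarily small in $C^0$. We may therefore assume
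\begin{equation}\label{eq_small}
0<F_0<\delta .
\end{equation}
Now apply the lemma to the new $\rho_0$, with $I$ a small interval around $0$. From here on $b=0$. Constants $C$ may depend on all these data, but not on $\lambda$.

Let $L_\lambda$ be the linearization of $\beta\mapsto F(\rho_0+d\beta)$ at $\beta_\lambda$. It is a second order operator with coefficients in $\bO(1)$. For functions $w$ write
\[
L_\lambda(w\,c_0\omega_0)=a^{ij}\nabla_i\nabla_jw+a^i\nabla_iw+aw .
\]
By \eqref{eq_I}, \eqref{eq_dhat} and \eqref{eq_sigma7}, the symbol $a^{ij}\xi_i\xi_j$ is, up to $\bO(\lambda^{-1})$, the derivative of $F(\rho_0,\cdot)$ at $\sigma_7$ in the direction $c_0\,\xi\wedge\xi^c\wedge\omega_0$. At $\sigma_0$ this derivative equals $|\xi|^2_{g_0}$, by Lemma \ref{lem_twist}(ii). We pass from $\sigma_0$ to $\sigma_7$ by seven applications of Lemma \ref{lem_twist}(i), each with $s^2\le\delta$. Hence
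\[
|a^{ij}-g_0^{ij}|_{g_0}\le C_0\sqrt\delta+C\lambda^{-1}
\]
with an \emph{absolute} constant $C_0$. So we can choose $\delta$ in advance such that $C_0\sqrt\delta<\tau/4$.

The parameter $b$ supplies a term of order zero with the right sign. Let $\dot\beta_\lambda=\partial_b\beta_\lambda(0)$. Differentiating the last formula of Lemma \ref{lem_corr} gives $L_\lambda\dot\beta_\lambda=1+\bO(\lambda^{-1})$. Since $\dot\beta_\lambda$ and $\nabla\dot\beta_\lambda$ are in $\bO(\lambda^{-1})$, the operator $w\mapsto L_\lambda(w\dot\beta_\lambda)-w$ has all its coefficients in $\bO(\lambda^{-1})$. Fix a constant $\nu$ with $a-\nu\le-2$ for all large $\lambda$, and put
\[
\alpha_\lambda=c_0\omega_0-\nu\dot\beta_\lambda,\qquad
\Phi_\lambda(w)=F\bigl(\rho_\lambda+d(w\alpha_\lambda)\bigr),\qquad P_\lambda=\Phi_\lambda'(0).
\]
For large $\lambda$ the operator $P_\lambda$ has uniformly bounded coefficients. Its leading coefficients are within $\tau/3$ of $g_0^{ij}$, and its coefficient of order zero is at most $-1$.

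We use the scaled H\"older norms
\[
|h|_\lambda=\sup|h|+\Lambda^{-1/2}[h]_{1/2},\qquad
\|w\|_\lambda=|w|_\lambda+|\nabla w|_\lambda+|\nabla^2w|_\lambda .
\]
Families in $\bO(1)$ are bounded in $|\cdot|_\lambda$, and $|h\ox h'|_\lambda\le C|h|_\lambda|h'|_\lambda$.

\begin{lem}\label{lem_inverse}
For large $\lambda$ the operator $P_\lambda:C^{2,1/2}(M)\to C^{0,1/2}(M)$ is invertible, and
\[
\|w\|_\lambda\le C\lambda^{0.42}\,|P_\lambda w|_\lambda .
\]
\end{lem}

\begin{proof}
Put $h=P_\lambda w$. The maximum principle gives $\sup|w|\le\sup|h|$. So $P_\lambda$ is injective, and it is invertible because its index is zero. Cover $M$ by finitely many charts in which $g_0$ is so close to the Euclidean metric that \eqref{eq_CZ} applies. Then
\[
\|w\|_{C^{1,1-6/p}}\le C\|w\|_{W^{2,p}}\le C\sup|h| .
\]
Let $B$ be a coordinate ball of radius $\Lambda^{-1}$, and let $\ell$ be the first order Taylor polynomial of $w$ at its centre. By the last estimate,
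\[
\Lambda^2\sup_B|w-\ell|\le C\Lambda^{6/p}\sup|h| .
\]
The same estimate shows that the lower order terms of $P_\lambda w$ are bounded by $C|h|_\lambda$ in the norm $|\cdot|_\lambda$. Hence so is the second order part of $P_\lambda$ applied to $w-\ell$.

After rescaling $B$ to unit size, the leading coefficients are uniformly elliptic and bounded in $C^{0,1/2}$. The interior Schauder estimate therefore bounds the scaled norm of $\partial^2w$ on $\frac12B$ by $C\Lambda^{6/p}|h|_\lambda$. For pairs of points at distance at least $(2\Lambda)^{-1}$, the scaled H\"older quotient is controlled by the supremum. Finally, $\Lambda^{6/p}=\lambda^{0.42}$.
\end{proof}

The 2-jets of $\beta_\lambda$ and $\alpha_\lambda$ are in $\bO(1)$. Hence $\Phi_\lambda(w)$ is a fixed smooth function of
\begin{equation}\label{eq_args}
\bigl(x,\ \lambda^{-1},\ \theta_1,\dots,\theta_7,\ w,\ \nabla w,\ \nabla^2w\bigr),
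\end{equation}
defined when $\lambda^{-1}$ and the 2-jet of $w$ are small. It follows that
\[
|\Phi_\lambda(0)|_\lambda\le C\lambda^{-1},\qquad
|\Phi_\lambda'(w)v-P_\lambda v|_\lambda\le C\|w\|_\lambda\|v\|_\lambda
\]
whenever $\|w\|_\lambda$ is below a fixed constant. Consider the map $w\mapsto w-P_\lambda^{-1}\Phi_\lambda(w)$ on the ball $\|w\|_\lambda\le\lambda^{-1/2}$. By Lemma \ref{lem_inverse}, it has Lipschitz constant at most $C\lambda^{-0.08}$, and it moves the origin by at most $C\lambda^{-0.58}$. For large $\lambda$ it therefore has a fixed point $w_\lambda$:
\begin{equation}\label{eq_w}
\Phi_\lambda(w_\lambda)=0,\qquad\|w_\lambda\|_\lambda\le\lambda^{-1/2}.
\end{equation}
The operator $\Phi_\lambda'(w_\lambda)$ is elliptic and invertible, and $w_\lambda$ is smooth by elliptic regularity. The form
\[
\tilde\rho_\lambda=\rho_\lambda+d(w_\lambda\alpha_\lambda)
\]
is mean-convex and defines a double structure $(\tilde\omega_\lambda,\tilde\rho_\lambda)$ with constant $c_*$. It is cohomologous to $\rho_0$ and converges to $\rho_0$ uniformly as $\lambda\to\infty$.

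\subsection{Double structures III: Holonomy and analyticity}

\begin{lem}\label{lem_hol}
Along a sequence $\lambda\to\infty$, the characteristic connection of $(\tilde\omega_\lambda,\tilde\rho_\lambda)$ has holonomy $SU(3)$. For each such $\lambda$, the same holds for all double structures that are sufficiently close to it in the $C^\infty$-topology.
\end{lem}

\begin{proof}
Choose coordinates $x$ centred at a point where $\chi_7\ne0$, and put $z=\Lambda x$. The structure $(\Lambda^2\tilde\omega_\lambda,\Lambda^3\tilde\rho_\lambda)$ is double with constant $c_*/\Lambda$, and it has the same connection. We determine its limit in the coordinates $z$.

Let $\ell_\lambda$ be the first order Taylor polynomial of $w_\lambda$ at the centre. By \eqref{eq_w}, the functions $\Lambda^2(w_\lambda-\ell_\lambda)(z/\Lambda)$ tend to zero in $C^{2,1/2}_{loc}$. By \eqref{eq_args}, they solve uniformly elliptic equations whose data are bounded with all derivatives. Differentiating these equations and applying Schauder estimates, we see that the convergence holds in $C^\infty_{loc}$. So the term $w_\lambda\alpha_\lambda$ does not contribute to the limit.

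Along a subsequence, the angles $\theta_1,\dots,\theta_6$ converge to constants, and $\theta_7$ converges to a non-constant affine function of $z$. By \eqref{eq_sigma7} and Lemma \ref{lem_twist}(i), the rescaled structures converge in $C^\infty_{loc}$. The limit is a structure on $\C\op H$, $H=\C^2$, with constant $\rho$ and
\[
\omega=A\,dt\wedge du+A^{-2}\bigl(\omega_H+s\,e(t)\bigr).
\]
Here $t+iu$ is the coordinate on $\C$, the numbers $A>0$ and $s\in(0,1)$ are constant, and $e(t)$ runs through a great circle of unit primitive $(1,1)$-forms on $H$ with constant non-zero speed. The metric is $A(dt^2+du^2)+h(t)$, where $h(t)$ is a hermitian metric on $H$ with constant volume form. The endomorphism $Q=\frac12h^{-1}\dot h$ of $\C^2$ is hermitian, trace-free and non-zero. Hence it is invertible.

By \eqref{eq_T}, the connections converge to a hermitian connection $\nabla^c$ with $*T=-d\omega$. So $T$ is the wedge product of $du$ and a 2-form on $H$. For constant vector fields $X,Y,Z\in H$ we obtain
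\[
\nabla^c_X\partial_t=QX,\qquad\nabla^c_X\partial_u=JQX,\qquad\langle\nabla^c_XY,Z\rangle=0 .
\]
Thus the connection matrices $\Gamma_X$, $X\in H$, are constant along $\{t=u=0\}$. They span the space $\mathfrak p$ of elements of $\mathfrak{su}(3)$ that are off-diagonal with respect to $\C\op H$. Restrict the bundle and the connection to $\{t=u=0\}$. The curvature and its first covariant derivative then take the values $[\Gamma_X,\Gamma_Y]$ and $[\Gamma_Z,[\Gamma_X,\Gamma_Y]]$. These span $[\mathfrak p,\mathfrak p]\op\mathfrak p=\mathfrak{su}(3)$.

For any sufficiently close connection, the corresponding values span a space of dimension at least eight. They lie in its holonomy algebra. For a double structure the holonomy group is contained in $SU(3)$, by Proposition \ref{prop_char}, and so it equals $SU(3)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_normal}]
Fix a large $\lambda$ as in Lemma \ref{lem_hol}. Give $M$ a real analytic structure and an analytic metric. Write $\tilde\rho_\lambda$ as the sum of a harmonic form and an exact form, and approximate a primitive of the latter by analytic forms. This gives closed analytic forms $\rho'$ in the same class that are arbitrarily $C^\infty$-close to $\tilde\rho_\lambda$. Likewise approximate $\alpha_\lambda$ by an analytic form $\alpha'$.

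The operator $\Phi'_\lambda(w_\lambda)$ is invertible from $C^{k+2,1/2}$ to $C^{k,1/2}$ for every $k$. By the implicit function theorem, the elliptic equation $F(\rho'+d(w\alpha'))=0$ has a solution $w$, and we can make it as small as we like in any given $C^k$. The equation is analytic, so $w$ is analytic \cite{Mo}. By Lemma \ref{lem_hol} the holonomy is still $SU(3)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Parallel spinors}

\begin{cor}\label{cor_spinor}
Every closed simply connected spin 6-manifold carries a metric $g$, a 3-form $T$ and a spinor field $\Psi\ne0$ such that, for $\nabla=\nabla^g+\frac12T$,
\[
\nabla\Psi=0,\qquad\delta T=0,\qquad T\cdot\Psi=\mu\Psi
\]
with a constant $\mu\neq0$.
\end{cor}

\begin{proof}
Take a double structure. By Proposition \ref{prop_char}, $\delta T=0$ and there is a plane of parallel spinors, namely the $SU(3)$-invariant ones. The module $\Lambda^3_{12}$ does not occur in the spinor module, so $T_{12}$ annihilates this plane. The parallel form $T_2$ acts on it with eigenvalues $\pm2\|T_2\|=\pm2c$.
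\end{proof}

\begin{NB}
These are the three basic equations of \cite{AFNP} for constant dilaton. We make no assertion about $dT$ or about the divergence of the Ricci tensor of $\nabla$.
\end{NB}

\subsection{Almost complex structures and hypersurfaces}
The almost complex structure of a double structure is strictly quasi-integrable in the sense of R.~Bryant \cite{Br1}. So such almost complex structures exist on all closed simply connected spin 6-manifolds. Our structures also have an extrinsic description.

\begin{cor}
Every closed simply connected spin 6-manifold $M$ is a hypersurface of constant mean curvature for a torsion-free $G_2$-structure on $M\x(-\eps,\eps)$. Moreover, the $J$-invariant part of the second fundamental form is a positive constant multiple of the metric.
\end{cor}

\begin{proof}
A double structure is half-flat, that is, $d\rho=0$ and $d\omega^2=0$. A real analytic half-flat structure on a closed manifold is induced by a torsion-free $G_2$-structure on a collar \cite{Hi,Br2}. There $R=0$, and Lemma \ref{lem_hyp} gives $\tr_P\nabla n=2c$ for all complex 2-planes $P$. Hence the $J$-invariant part of $\nabla n$ is $\frac c2\,\mathrm{id}$.
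\end{proof}

\subsection{Non-trivial fundamental groups}
By Theorems \ref{thm_surgery} and \ref{thm_normal}, the class of closed manifolds that carry a double structure is closed under the surgeries of Theorem \ref{thm_surgery}, in particular under connected sums.

\begin{thm}\label{thm_groups}
Every finitely presented group is the fundamental group of a closed 6-manifold that carries a real analytic double structure with $\Hol(\nabla^c)=SU(3)$.
\end{thm}

\begin{proof}
Start with the nearly K\"ahler $S^6$ and perform one oriented $0$-surgery for each generator. Represent the relations by disjoint embedded circles, and perform surgery on them with the framings that are compatible with the spin structure. The result has the given fundamental group. It carries a mean-convex form by Theorem \ref{thm_surgery}, and Theorem \ref{thm_normal} applies.
\end{proof}

\begin{exa}
The same argument applies to the boundary of any compact connected spin 7-manifold built from handles of index at most three. Examples are $Y^3\x S^3$ and $\Sigma^2\x S^4$, for arbitrary closed connected oriented manifolds $Y^3$ and $\Sigma^2$.
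\end{exa}

\begin{NB}
In Theorem \ref{thm_groups} one cannot ask that the whole torsion form be parallel. With holonomy $SU(3)$ this forces $T=T_2$. The structure is then nearly K\"ahler, hence Einstein with positive scalar curvature, and the fundamental group is finite.
\end{NB}

\begin{NB}
We do not know whether every closed spin 6-manifold carries a double structure; we have not decided this even for $T^6$. By Theorem \ref{thm_normal}, the question is equivalent to the existence of a mean-convex form. There are aspherical examples \cite{CSw}. On the other hand, a mean-convex form on a closed manifold is never tamed by a symplectic form \cite[Section 2.3]{Do}. So the flat form on $T^6$ is not a uniform limit of mean-convex forms, and no $C^0$-dense h-principle can replace the surgery step.
\end{NB}

\end{document}
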